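\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ipc}[2]{\left\langle #1,\, #2 \right\rangle}
\newcommand{\Ev}[1]{\mathbb{E}\left( #1 \right)}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
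\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\z}{\vec{z}}

\begin{document}

\title[Diffusion in the Markov Anderson model]{Diffusion in the Markov
Anderson model by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a lattice Schr\"odinger equation whose potential is driven by a Markov
process, Musselman and Schenker proved that the diffusively rescaled
characteristic function of the position converges to a Gaussian, locally
uniformly in the complex wave vector. Diffusive scaling of every moment
follows. We give a short, self-contained proof of their theorem, in which a
differential inequality replaces the spectral analysis. The proof gives a
rate of convergence and does not require the Markov generator to be
sectorial.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle on a lattice that is exposed to a fluctuating random
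potential should lose the memory of its phase and spread like a random walk.
This picture can be made rigorous for the \emph{Markov Anderson model}
\begin{equation}\label{eq:MSE}
\im\partial_t\psi_t(x) \ = \ \sum_{\zeta\in\Z^d} h(\zeta)\psi_t(x-\zeta)
+ v_x(\omega_t)\psi_t(x), \qquad x\in\Z^d,
\end{equation}
in which $(\omega_t)_{t\ge0}$ is a stationary Markov process with a spectral
gap. Pillet \cite{Pillet} represented the mean density matrix by a semigroup
on an augmented Hilbert space, and Tcheremchantsev \cite{Tch1,Tch2} used this
representation to obtain diffusive bounds up to logarithms. Kang and Schenker
\cite{KS} proved that, for normalized $\psi_0$ and $\z\in\R^d$,
\begin{equation}\label{eq:diffusion}
\sum_x \e^{\im \z\cdot x/\sqrt{\tau}}\,\Ev{\abs{\psi_{\tau t}(x)}^2}
\ \xrightarrow[]{\tau\to\infty} \ \e^{-\frac t2 \z\cdot\vec D\z}
\end{equation}
with a positive definite matrix $\vec D$. Musselman and Schenker \cite{MS}
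extended eq.~\eqref{eq:diffusion} to all $\z\in\C^d$, for exponentially
decaying $h$ and $\psi_0$, and deduced that the $p$-th position moment grows
like $t^{p/2}$ for every $p>0$. The later papers \cite{Schenker,STZ} allow an
additional static potential, and obtain the central limit theorem and the
second moment.

The proof in \cite{MS}, which builds on \cite{KS}, is spectral. A Schur
complement is used to locate the spectrum of the generator at $\z=0$ and to
bound its resolvent. An isolated eigenvalue is then followed by analytic
perturbation theory, and the theory of holomorphic semigroups turns the
spectral information into decay in time. This last step is where the Markov
generator has to be sectorial.

In the present note we prove the theorem of \cite{MS} without any of these
steps. The Markov generator damps only the random part of a vector in the
augmented space. However, the potential converts non-random vectors into
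random ones. Adding one cross term to the squared norm records this effect,
and gives a quantity $N$ with
\[
N' \ \le \ -c\norm{Qu_t}^2 + C|\z|^2N .
\]
Here $u_t$ is the evolving vector and $Q$ projects off the one mode that is
conserved at $\z=0$. The factor $|\z|^2$ is exactly what diffusive scaling
requires, whether or not $\z$ is real. After a small correction, the
characteristic function then solves a scalar linear differential equation up
to a negligible error.

Both devices are familiar in other settings. The cross term comes from the
theory of hypocoercivity \cite{Herau,Villani}, and ours is a variant of the
modified entropy of Dolbeault, Mouhot and Schmeiser \cite{DMS}. The
correction is a perturbed test function in the sense of \cite{Kurtz,PSV}. The
augmented space and the way we use the non-degeneracy of the potential are
taken from \cite{Pillet,KS}. No result of these papers is assumed below: we
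need only elementary facts about strongly continuous semigroups.

\section{Formulation of the results}

\subsection{Simple models}
Two examples may help to fix ideas. In both, $h(\zeta)=1$ for $|\zeta|=1$ and
$h(\zeta)=0$ otherwise.
\begin{enumerate}
\item In the flip model of \cite{KS}, the values $v_x=\pm1$ change sign at
the times of independent Poisson processes of equal intensity.
\item Let $\omega(x)$, $x\in\Z^d$, be independent uniform angles and let
$v_x(\omega)=\cos\omega(x)$. All the angles rotate at unit speed, and the
whole configuration is drawn afresh at rate $1/T$. The generator $B$ defined
below has the eigenfunctions $\e^{\im n\omega(0)}$, $n\neq0$, with
eigenvalues $1/T+\im n$. It is therefore not sectorial, and this model is not
covered by \cite{MS}. It satisfies our assumptions, with
$\chi^2=T^2/(1+T^2)$.
\end{enumerate}

\subsection{Assumptions}
The hypotheses are those of \cite{MS}, with sectoriality omitted.

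\begin{ass}[Hopping]\label{ass:h}
We have $h(-\zeta)=\overline{h(\zeta)}$, and
$\sum_\zeta\e^{m|\zeta|}|h(\zeta)|<\infty$ for some $m>0$. No non-zero
$\vec k\in\R^d$ is orthogonal to the whole support of $h$.
\end{ass}

\begin{ass}[Markov process]\label{ass:markov}
The topological space $\Omega$ carries a Borel probability measure $\mu$ and
an action $(\sigma_x)_{x\in\Z^d}$ of $\Z^d$ by $\mu$-preserving maps. The
process $(\omega_t)_{t\ge0}$ is a time-homogeneous Markov process on $\Omega$
with right continuous paths and invariant measure $\mu$. If it starts at $a$,
then $(\sigma_x\omega_t)_{t\ge 0}$ has the law of the process started at
$\sigma_xa$.
\end{ass}

We write $\mathbb E$ for the average over the process when $\omega_0$ has law
$\mu$. The transition operators
$S_tf(a)=\mathbb E(f(\omega_t)\mid\omega_0=a)$ form a strongly continuous
contraction semigroup on $L^2(\Omega)$.\footnote{As in \cite{MS}, we take for
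granted this strong continuity and the measurability in time needed to make
sense of eq.~\eqref{eq:MSE}. The Markov property is meant in the usual
conditional sense.} If $\mathcal F_s$ denotes the history up to time $s$,
Assumption~\ref{ass:markov} gives
\begin{equation}\label{eq:markov}
\Ev{f(\sigma_y\omega_t)\mid\mathcal F_s} \ = \ (S_{t-s}f)(\sigma_y\omega_s),
\qquad 0\le s\le t .
\end{equation}
Define $B$ by $S_t^\dagger=\e^{-tB}$. Since $S_t1=S_t^\dagger1=1$, the
operator $B$ annihilates constants and its range consists of functions of
mean zero.

\begin{ass}[Gap]\label{ass:gap}
For some $T>0$, every $f\in\Dom(B)$ of mean zero satisfies
$\Re\ipc{f}{Bf}\ge\frac1T\norm f^2$.
\end{ass}

Thus $B$ has a bounded inverse $B^{-1}$ on the functions of mean zero. We
extend it to $L^2(\Omega)$ by setting $B^{-1}1=0$.

\begin{ass}[Potential]\label{ass:v}
We have $v_x=v_0\circ\sigma_x$ with $v_0$ real, measurable and bounded. For
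some $\chi>0$,
\[
\norm{B^{-1}(v_x-v_0)}_{L^2(\Omega)} \ \ge \ \chi
\qquad\text{for all } x\ne0 .
\]
\end{ass}

\subsection{Results}
Let $\psi_t$ solve eq.~\eqref{eq:MSE} with a non-random initial value such
that
\begin{equation}\label{eq:decay}
\sup_x \e^{\nu|x|}\abs{\psi_0(x)} \ < \ \infty
\end{equation}
for some $\nu>0$. Decreasing $\nu$ if necessary, we assume $\nu\le m$. The
\emph{characteristic function} of the position is
\begin{equation}\label{eq:CF}
M_t(\z) \ = \ \sum_{x\in\Z^d}\e^{\im\z\cdot x}\,\Ev{\abs{\psi_t(x)}^2}.
\end{equation}
The series converges absolutely for $\abs{\Im\z}<\nu$, by
Lemma~\ref{lem:FKP} below. The second assertion of the following theorem is
\cite[Theorem 1]{MS}.

\begin{thm}[Diffusive limit for the characteristic function]\label{thm:CF}
Under Assumptions \ref{ass:h}--\ref{ass:v} there is a real symmetric positive
definite matrix $\vec D$ with the following property. For each $\psi_0$
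satisfying eq.~\eqref{eq:decay} there is $C<\infty$ such that
\begin{equation}\label{eq:main}
\abs{M_t(\z)-\norm{\psi_0}^2\e^{-\frac t2\z\cdot\vec D\z}}
\ \le \ C|\z|\,\e^{Ct|\z|^2}
\end{equation}
for all $t\ge0$ and all $\z\in\C^d$ with $|\z|\le\nu/2$. In particular, for
every $t>0$,
\begin{equation}\label{eq:limit}
M_{\tau t}\left(\frac{\z}{\sqrt\tau}\right)
\ \xrightarrow[]{\tau\to\infty} \
\norm{\psi_0}^2\e^{-\frac t2\z\cdot\vec D\z}
\end{equation}
uniformly for $\z$ in compact subsets of $\C^d$, with error
$\Oh(\tau^{-1/2})$.
\end{thm}

The scaling of all moments is the case $f(\vec r)=|\vec r|^p$ of the next
statement.

\begin{cor}[Central limit theorem for position averages]
Let $\psi_0$ satisfy eq.~\eqref{eq:decay} and $\norm{\psi_0}=1$. If $f$ is a
continuous function on $\R^d$ of at most exponential growth, then
\[
\lim_{t\to\infty}\sum_x f\left(\frac{x}{\sqrt t}\right)\Ev{\abs{\psi_t(x)}^2}
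\ = \ \int_{\R^d} f(\vec r)\,
\frac{\e^{-\frac12\vec r\cdot\vec D^{-1}\vec r}}{\sqrt{(2\pi)^d\det\vec D}}
\,\di\vec r .
\]
\end{cor}

\begin{proof}
Let $\xi_t$ take the value $x/\sqrt t$ with probability
$\mathbb E(|\psi_t(x)|^2)$. By eq.~\eqref{eq:limit} for real $\z$ and
L\'evy's continuity theorem, $\xi_t$ converges in law to the centered
Gaussian with covariance $\vec D$. By eq.~\eqref{eq:limit} for imaginary
$\z$, each exponential moment of $\xi_t$ stays bounded as $t\to\infty$. Hence
$f(\xi_t)$ is bounded in $L^2$ for large $t$, and so is uniformly integrable.
\end{proof}

\subsection{Organization}
In \S\ref{sec:FKP} we write $M_t(\z)$ as a matrix element of a semigroup. The
energy estimate for this semigroup is proved in \S\ref{sec:energy}, and
Theorem~\ref{thm:CF} is deduced from it in \S\ref{sec:proof}.

\subsection*{A word on notation}
Inner products are linear in the second argument, $|\z|$ is the Euclidean
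norm, and $\z\cdot\vec w=\sum_i z_iw_i$. The positive constants $c,C$ may
change from line to line. They depend on the model and, in
\S\ref{sec:proof}, on $\psi_0$ and $\nu$, but never on $t$ or $\z$. We write
$\Oh(s)$ for a number or vector of norm at most $Cs$. The facts about
semigroups that we use, namely Duhamel's formula for a bounded perturbation
and the integral formula for the inverse of a generator, can be found in
\cite[\S II.1, \S III.1]{EN}.

\section{The Feynman-Kac-Pillet formula}\label{sec:FKP}

Let $\Hi=L^2(\Z^d\times\Omega)$, with $B$ acting on the second variable, and
let $\Phi=\delta_0\otimes1$. For $\abs{\Im\z}\le m$ define the bounded
operators
\begin{align*}
K_\z u(x,\omega) \ &= \ \sum_\zeta h(\zeta)\left[u(x-\zeta,\omega)
-\e^{-\im\z\cdot\zeta}u(x-\zeta,\sigma_\zeta\omega)\right],\\
Vu(x,\omega) \ &= \ \left(v_x(\omega)-v_0(\omega)\right)u(x,\omega),
\end{align*}
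and set
\[
L_\z \ = \ B+\im(K_\z+V).
\]
As a bounded perturbation of $B$, this operator has domain $\Dom(B)$ and
defines a strongly continuous semigroup $\e^{-tL_\z}$. Finally, let
\[
\rho_\z(x,\omega) \ = \ \sum_y\e^{\im\z\cdot y}\,\psi_0(x+y)
\overline{\psi_0(y)} .
\]
The following formula is due to Pillet \cite{Pillet} and to Kang and Schenker
\cite{KS} for real $\z$. It was continued analytically in \cite{MS}. We
derive it directly for complex $\z$.

\begin{lem}\label{lem:FKP}
If eq.~\eqref{eq:decay} holds and $\abs{\Im\z}<\nu$, then the series
\eqref{eq:CF} converges absolutely, $\rho_\z\in\Hi$, and
\[
M_t(\z) \ = \ \ipc{\Phi}{\e^{-tL_\z}\rho_\z}.
\]
\end{lem}

\begin{proof}
For the norm in eq.~\eqref{eq:decay}, the operator on the right of
eq.~\eqref{eq:MSE} is bounded by
$\kappa=\sum_\zeta\e^{\nu|\zeta|}|h(\zeta)|+\norm{v_0}_\infty$. The Dyson
series therefore gives $|\psi_t(x)|\le C\e^{\kappa t-\nu|x|}$ on every path.
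Consequently
\[
r_t(x,y) \ = \ \e^{\im\z\cdot y}\,\psi_t(x+y)\overline{\psi_t(y)}
\]
is bounded, locally uniformly in $t$, by a non-random summable function of
$(x,y)$. This gives the convergence claims and justifies the interchanges of
sums and integrals below.

Each $\sigma_y\omega_t$ has law $\mu$, so
$u_t(x,\omega)=\sum_y\mathbb E(r_t(x,y)\mid\sigma_y\omega_t=\omega)$ defines
an element of $\Hi$ whose norm is locally bounded in $t$. It is characterized
by
\begin{equation}\label{eq:udef}
\int_\Omega u_t(x,\cdot)f\,\di\mu \ = \
\sum_y\Ev{r_t(x,y)f(\sigma_y\omega_t)},\qquad f\in L^2(\Omega).
\end{equation}
In particular $u_0=\rho_\z$ and $\ipc{\Phi}{u_t}=M_t(\z)$. We must show that
$u_t=\e^{-tL_\z}\rho_\z$.

By eq.~\eqref{eq:MSE} and $\overline{h(\zeta)}=h(-\zeta)$, for almost every
$s$,
\begin{multline*}
\im\partial_sr_s(x,y) \ = \ \sum_\zeta h(\zeta)\left[r_s(x-\zeta,y)
-\e^{-\im\z\cdot\zeta}r_s(x-\zeta,y+\zeta)\right]\\
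+(v_x-v_0)(\sigma_y\omega_s)\,r_s(x,y).
\end{multline*}
Multiply by $g(\sigma_y\omega_s)$, where $g\in L^2(\Omega)$, average, and sum
over $y$. In the second term in brackets, replace $y$ by $y-\zeta$ and use
that $\sigma_\zeta$ preserves $\mu$. The result is
\[
\sum_y\Ev{\partial_sr_s(x,y)\,g(\sigma_y\omega_s)} \ = \
-\im\int_\Omega\left[(K_\z+V)u_s\right](x,\cdot)\,g\,\di\mu .
\]
Now insert $r_t=r_0+\int_0^t\partial_sr_s\,\di s$ in eq.~\eqref{eq:udef}.
Since $\partial_sr_s$ is $\mathcal F_s$-measurable, eq.~\eqref{eq:markov}
lets us apply the last identity with $g=S_{t-s}f$. Moving $S_{t-s}$ onto the
other factor, and noting that $\e^{-tB}\rho_\z=\rho_\z$, we obtain
\[
u_t \ = \ \e^{-tB}\rho_\z-\im\int_0^t\e^{-(t-s)B}(K_\z+V)u_s\,\di s
\]
in the weak sense. By Duhamel's formula, $\e^{-tL_\z}\rho_\z$ solves the same
equation. The difference of the two solutions is locally bounded and solves
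the homogeneous equation, so it vanishes by iteration.
\end{proof}

\section{An energy estimate for the generators}\label{sec:energy}

We use the orthogonal projections
\[
Pu(x,\omega)=\int_\Omega u(x,\cdot)\,\di\mu,\qquad P^\perp=I-P,\qquad
Qu=u-\ipc{\Phi}{u}\Phi .
\]
The operators $K_0$ and $V$ are self-adjoint. From the definitions,
$K_0P=PK_0=0$, $BP=0$, $PB=0$, $B^{-1}B=P^\perp$ and $V\Phi=0$. Also $PVP=0$,
because $v_x-v_0$ has mean zero. With Assumption~\ref{ass:gap}, it follows
that for $u\in\Dom(B)$,
\begin{gather}
\Re\ipc{u}{L_0u} \ \ge \ \tfrac1T\|P^\perp u\|^2,\label{eq:gap}\\
L_0Pu=\im VPu,\qquad PL_0u=\im PVP^\perp u,\label{eq:PL}\\
L_0\Phi=0,\qquad \ipc{\Phi}{L_0u}=0.\label{eq:kernel}
\end{gather}
The perturbation $A_\z=L_\z-L_0$ is given by
\begin{equation}\label{eq:A}
A_\z u(x,\omega) \ = \ \im\sum_\zeta h(\zeta)
\left(1-\e^{-\im\z\cdot\zeta}\right)u(x-\zeta,\sigma_\zeta\omega).
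\end{equation}
The term $\zeta=0$ vanishes, and $h$ decays exponentially. Hence, for
$|\z|\le m/2$,
\begin{equation}\label{eq:Abound}
\ipc{\Phi}{A_\z\Phi}=0\qquad\text{and}\qquad\norm{A_\z}\le C|\z| .
\end{equation}

\begin{lem}[Energy estimate]\label{lem:energy}
For $|\z|\le m/2$, $u\in\Hi$ and $t\ge0$, the vector $u_t=\e^{-tL_\z}u$
satisfies
\begin{equation}\label{eq:energy}
\norm{u_t}^2+\int_0^t\norm{Qu_s}^2\di s \ \le \ C\e^{Ct|\z|^2}\norm u^2 .
\end{equation}
Moreover, $\norm{\e^{-tL_0}Q}\le C\e^{-ct}$.
\end{lem}

\begin{proof}
By density we may take $u\in\Dom(B)$, so that $u_t'=-L_\z u_t$. Abbreviate
\[
p=\|P^\perp u_t\|,\qquad q=\norm{Qu_t},\qquad n=\norm{u_t},
\]
and note that $p\le q\le n$. Splitting $u_t$ into $\ipc{\Phi}{u_t}\Phi$ and
$Qu_t$, we see from eq.~\eqref{eq:Abound} that
$\abs{\ipc{u_t}{A_\z u_t}}\le C|\z|nq$. So by eq.~\eqref{eq:gap},
\begin{equation}\label{eq:first}
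(n^2)' \ \le \ -\tfrac2Tp^2+C|\z|nq .
\end{equation}

To gain dissipation in $q$, and not only in $p$, consider
\[
X=B^{-1}VPu_t\qquad\text{and}\qquad Y=B^{-1}u_t .
\]
Both $B^{-1}VP$ and $B^{-1}$ are bounded and annihilate $\Phi$, so
$\norm X+\norm Y\le Cq$. By Assumption~\ref{ass:v},
\[
\norm X^2 \ = \ \sum_{x\ne0}\norm{B^{-1}(v_x-v_0)}^2\abs{Pu_t(x)}^2
\ \ge \ \chi^2(q^2-p^2).
\]
By eq.~\eqref{eq:PL}, we have $PL_0u_t=\Oh(p)$ and
\[
B^{-1}L_0u_t \ = \ \im X+\left[I+\im B^{-1}(K_0+V)\right]P^\perp u_t
\ = \ \im X+\Oh(p).
\]
Since $A_\z u_t=\Oh(|\z|n)$, this gives
\[
X'=\Oh(p+|\z|n)\qquad\text{and}\qquad Y'=-\im X+\Oh(p+|\z|n).
\]
Therefore, for some constant $C_1$,
\begin{equation}\label{eq:second}
\left(\Im\ipc XY\right)' \ \le \ -\norm X^2+Cq\,(p+|\z|n)
\ \le \ -\tfrac12\chi^2q^2+C_1\left(p^2+|\z|^2n^2\right).
\end{equation}

Set $N=n^2+\epsilon\Im\ipc XY$, where $\epsilon>0$ is fixed so small that
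$\epsilon C_1\le2/T$ and $\frac12n^2\le N\le2n^2$. Adding $\epsilon$ times
eq.~\eqref{eq:second} to eq.~\eqref{eq:first} disposes of the terms in $p^2$
and leaves
\begin{equation}\label{eq:lyapunov}
N' \ \le \ -\tfrac12\epsilon\chi^2q^2+C|\z|nq+C|\z|^2n^2
\ \le \ -cq^2+C|\z|^2N .
\end{equation}
Integration gives $N(t)+c\int_0^tq^2\,\di s\le\e^{Ct|\z|^2}N(0)$, which
proves eq.~\eqref{eq:energy}. If $\z=0$ and $u\perp\Phi$, then $u_t\perp\Phi$
by eq.~\eqref{eq:kernel}. In that case $q=n$, and eq.~\eqref{eq:lyapunov}
yields $N'\le-cN/2$. This proves the last claim.
\end{proof}

By eq.~\eqref{eq:kernel}, $Q$ commutes with $\e^{-tL_0}$. The exponential
decay in Lemma~\ref{lem:energy} shows that
$R=\int_0^\infty\e^{-tL_0}Q\,\di t$ is bounded and inverts $L_0$ on
$\{\Phi\}^\perp$. That is, $R$ maps $\Hi$ into $\Dom(B)$, and
\begin{equation}\label{eq:R}
R=RQ,\qquad L_0R=Q,\qquad RL_0=Q\ \text{ on }\Dom(B).
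\end{equation}

\section{Convergence of the characteristic function --- Proof of
Theorem~\ref{thm:CF}}\label{sec:proof}

Let $|\z|\le\nu/2$ and $u_t=\e^{-tL_\z}\rho_\z$. The vector $\rho_\z$ does
not depend on $\omega$, so it lies in $\Dom(B)$. By eq.~\eqref{eq:decay}, we
have $\norm{\rho_\z}\le C$ and $M_0(\z)=\norm{\psi_0}^2+\Oh(|\z|)$. By
Lemma~\ref{lem:FKP},
\begin{equation}\label{eq:split}
u_t \ = \ M_t(\z)\Phi+Qu_t .
\end{equation}

\subsection{A scalar equation}
We correct the characteristic function by setting
\begin{equation}\label{eq:F}
F(t) \ = \ \ipc{\Phi}{(I-A_\z R)u_t} \ = \ M_t(\z)+\Oh(|\z|\norm{Qu_t}).
\end{equation}
By eq.~\eqref{eq:R}, on $\Dom(B)$,
\[
(I-A_\z R)L_\z \ = \ L_0+A_\z(I-Q)-A_\z RA_\z .
\]
The first two terms on the right have range orthogonal to $\Phi$, by
eqs.~\eqref{eq:kernel} and \eqref{eq:Abound}. Hence
$F'=\ipc{\Phi}{A_\z RA_\z u_t}$. Using eqs.~\eqref{eq:split} and
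\eqref{eq:F}, we find
\[
F' \ = \ -\lambda(\z)F+\Oh(|\z|^2\norm{Qu_t}),\qquad
\lambda(\z) := -\ipc{\Phi}{A_\z RA_\z\Phi}=\Oh(|\z|^2).
\]
We integrate this equation and apply the Cauchy--Schwarz inequality and
eq.~\eqref{eq:energy}, to get
\[
\abs{F(t)-\e^{-t\lambda(\z)}F(0)}
\ \le \ C|\z|^2\e^{Ct|\z|^2}\int_0^t\norm{Qu_s}\di s
\ \le \ C|\z|^2\sqrt t\;\e^{Ct|\z|^2}.
\]
Now $|\z|\sqrt t\le\e^{t|\z|^2}$. By eqs.~\eqref{eq:F} and
\eqref{eq:energy}, we also have $F(0)=\norm{\psi_0}^2+\Oh(|\z|)$ and
$F(t)=M_t(\z)+\Oh(|\z|\e^{Ct|\z|^2})$. Thus
\begin{equation}\label{eq:almost}
\abs{M_t(\z)-\norm{\psi_0}^2\e^{-t\lambda(\z)}} \ \le \ C|\z|\,\e^{Ct|\z|^2}.
\end{equation}

\subsection{The diffusion matrix}
Define $J_i\in\Hi$ by $J_i(x,\omega)=x_ih(x)$, for $i=1,\dots,d$. Expanding
the exponential in eq.~\eqref{eq:A} and using
$h(-x)=\overline{h(x)}$, we obtain
\[
A_\z\Phi=-\sum_iz_iJ_i+\Oh(|\z|^2),\qquad
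\ipc{\Phi}{A_\z u}=\sum_iz_i\ipc{J_i}{u}+\Oh(|\z|^2\norm u)
\]
for $u\in\Hi$. Hence $\lambda(\z)=\frac12\z\cdot\vec D\z+\Oh(|\z|^3)$, where
the symmetric matrix
\[
D_{i,j} \ = \ \ipc{J_i}{RJ_j}+\ipc{J_j}{RJ_i}
\]
does not depend on $\psi_0$. Replacing $\lambda(\z)$ by
$\frac12\z\cdot\vec D\z$ in eq.~\eqref{eq:almost} costs at most
$Ct|\z|^3\e^{Ct|\z|^2}$. Since $t|\z|^2\le\e^{t|\z|^2}$, this proves
eq.~\eqref{eq:main}. The substitution $(t,\z)\mapsto(\tau t,\z/\sqrt\tau)$
leaves $t|\z|^2$ unchanged, so eq.~\eqref{eq:limit} follows, with the stated
rate.

It remains to check that $\vec D$ is real and positive definite. Let
$\vec k\in\R^d$. Since $M_t(-\vec k)=\overline{M_t(\vec k)}$,
eq.~\eqref{eq:limit} with $\psi_0=\delta_0$ shows that
$\e^{-\frac t2\vec k\cdot\vec D\vec k}$ is real for every $t>0$. So
$\vec k\cdot\vec D\vec k$ is real for every $\vec k$, and the symmetric
matrix $\vec D$ is real. Now put $J=\sum_ik_iJ_i$ and $w=RJ$. Since
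$J\perp\Phi$, we have $L_0w=J$, and eq.~\eqref{eq:gap} gives
\[
\tfrac12\,\vec k\cdot\vec D\vec k \ = \ \Re\ipc{L_0w}{w}
\ \ge \ \tfrac1T\|P^\perp w\|^2 .
\]
On the other hand, $J=PJ=\im PVP^\perp w$ by eq.~\eqref{eq:PL}, so that
$\norm J\le2\norm{v_0}_\infty\|P^\perp w\|$. We conclude that
\[
\vec k\cdot\vec D\vec k \ \ge \ \frac{1}{2T\norm{v_0}_\infty^2}
\sum_x(\vec k\cdot x)^2\abs{h(x)}^2 ,
\]
which is positive for $\vec k\ne0$ by Assumption~\ref{ass:h}. \qed

\begin{thebibliography}{99}

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser.
Hypocoercivity for linear kinetic equations conserving mass.
\emph{Trans. Amer. Math. Soc.} 367 (2015). arXiv:1005.1495.

\bibitem{EN} K.-J.~Engel and R.~Nagel.
\emph{One-Parameter Semigroups for Linear Evolution Equations}.
Springer, 2000.

\bibitem{Herau} F.~H\'erau.
Hypocoercivity and exponential time decay for the linear inhomogeneous
relaxation Boltzmann equation. \emph{Asymptot. Anal.} 46 (2006).

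\bibitem{KS} Y.~Kang and J.~Schenker.
Diffusion of wave packets in a Markov random potential.
\emph{J. Stat. Phys.} 134 (2009). arXiv:0808.2784.

\bibitem{Kurtz} T.~G.~Kurtz.
A limit theorem for perturbed operator semigroups with applications to random
evolutions. \emph{J. Funct. Anal.} 12 (1973).

\bibitem{MS} C.~Musselman and J.~Schenker.
Diffusive scaling for all moments of the Markov Anderson model.
\emph{Markov Process. Related Fields} 21 (2015). arXiv:1312.2603.

\bibitem{PSV} G.~C.~Papanicolaou, D.~Stroock and S.~R.~S.~Varadhan.
Martingale approach to some limit theorems. In \emph{Papers from the Duke
Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{Pillet} C.-A.~Pillet.
Some results on the quantum dynamics of a particle in a Markovian potential.
\emph{Comm. Math. Phys.} 102 (1985).

\bibitem{Schenker} J.~Schenker.
Diffusion in the mean for an ergodic Schr\"odinger equation perturbed by a
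fluctuating potential. \emph{Comm. Math. Phys.} 339 (2015). arXiv:1406.4932.

\bibitem{STZ} J.~Schenker, F.~Z.~Tilocco and S.~Zhang.
Diffusion in the mean for a periodic Schr\"odinger equation perturbed by a
fluctuating potential. \emph{Comm. Math. Phys.} 377 (2020). arXiv:1901.06598.

\bibitem{Tch1} S.~Tcheremchantsev.
Markovian Anderson model: bounds for the rate of propagation.
\emph{Comm. Math. Phys.} 187 (1997).

\bibitem{Tch2} S.~Tcheremchantsev.
Transport properties of Markovian Anderson model.
\emph{Comm. Math. Phys.} 196 (1998).

\bibitem{Villani} C.~Villani.
Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\end{thebibliography}

\end{document}
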